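\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[top=25mm,bottom=27mm,left=27mm,right=27mm]{geometry}
\usepackage[colorlinks=true,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\N}{\mathbb N}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\cc}{\mathfrak c}
\newcommand{\A}{\mathcal A}
\DeclareMathOperator{\cf}{cf}
\DeclareMathOperator{\spn}{span}

\begin{document}

\title[Sumsets in the complement of a sum-free set]{Erd\H{o}s's question on sumsets in the complement of a sum-free set of reals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Erd\H{o}s asked whether, for every sum-free set $S\subseteq\R$, there is a set $A$ of cardinality continuum such that both $A$ and $A+A$ are disjoint from $S$. We prove that the answer is yes whenever the continuum is a regular cardinal. It is also yes in every ccc extension of a model of GCH, whether the continuum is regular or singular. In ZFC alone we obtain such sets $A$ of every infinite regular cardinality up to the continuum. The corresponding assertions for two sum-free sets, and for $A+A+A$, are consistently false.
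\end{abstract}

\maketitle

\section{Introduction}

Ramsey's theorem and Hindman's theorem produce countably infinite sumsets, and both break down when an uncountable set of reals is sought. This paper concerns a problem in which uncountable sumsets can nevertheless be found. A subset $S$ of an abelian group is \emph{sum-free} if $a+b\notin S$ for all $a,b\in S$. We write $A+A=\{x+y:x,y\in A\}$, with $x=y$ allowed, and $\cc=2^{\aleph_0}$. A set $A$ is called \emph{$S$-avoiding} if
\[
 \bigl(A\cup(A+A)\bigr)\cap S=\emptyset .
\]

\subsection{Erd\H{o}s's question}

The following question appears in \cite{Erdos77} and is Problem 949 in the collection \cite{Bloom}.

\medskip
\noindent\textbf{Erd\H{o}s's question.} \emph{Let $S\subseteq\R$ be sum-free. Must there be an $S$-avoiding set $A\subseteq\R$ with $|A|=\cc$?}
\medskip

A countably infinite $A$ always exists. Indeed, $S$ and $\frac12S$ are both sum-free, so Hindman's theorem \cite{Hindman74} gives an infinite subset of $\N$ whose finite sums miss their union. Erd\H{o}s also suggested the variant in which $S$ is a Sidon set. That variant has a positive answer, with a proof found by AlphaProof and reported by Dillies; see \cite{Bloom}. For an arbitrary sum-free $S$, we know of no earlier result giving an uncountable $A$, in any model of set theory.

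Our first theorem is proved in ZFC.

\begin{thm}\label{main1}
Let $S$ be a sum-free subset of a rational vector space $G$, and let $X\subseteq G$ have infinite regular cardinality $\kappa$. Then there are $Y\subseteq X$ with $|Y|=\kappa$, a rational $\lambda>0$ and $f\in G$ such that $\lambda(Y+f)$ is $S$-avoiding.

In particular, if $\cc$ is regular, then Erd\H{o}s's question has a positive answer.
\end{thm}

This covers the continuum hypothesis, Martin's axiom, and every model in which $\cc$ is a successor cardinal. Since successor cardinals are regular, it also shows with no extra hypothesis that every sum-free $S\subseteq\R$ has an uncountable $S$-avoiding set, and one of each cardinality less than $\cc$.

\subsection{On sumsets in colorings}

Owings \cite{Owings} asked whether every $2$-coloring of $\N$ has an infinite $B$ with $B+B$ monochromatic. Hindman \cite{Hindman79} gave a counterexample with three colors, and Huang, Lian, Shao, Xiao, Xu and Zhang \cite{HLSXXZ} recently proved the two-color statement. For finite colorings of $\R$ and countably infinite $B$, the statement is independent of ZFC; see \cite{HLS17,KLRSSV,Zhang}.

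For arbitrary colorings and uncountable $B$, the known results are negative. Hindman, Leader and Strauss \cite{HLS17} found a $2$-coloring of $\R$ for which no set of size $\cc$ has all its sums of two distinct elements in one color. Komj\'ath \cite{Komjath} and Soukup and Weiss \cite{SW} excluded all uncountable sets, and Fern\'andez-Bret\'on and Rinot \cite{FR} obtained much stronger failures. Thus Theorem~\ref{main1} cannot come from a partition theorem for pairwise sums.

Our argument instead shares a feature with the main idea of \cite{HLSXXZ}. There, all affine samplings of a coloring are recorded in a single point, which is then translated along ultrafilters. When there are only two colors, the absence of $B+B$ becomes an exact relation between the limits along $p+p$ and along $2p$. This relation holds at every sampling simultaneously, and it turns out to be too rigid to be satisfied.

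We likewise use the absence of a sumset at every affine sampling, for the partition of $G$ into $S$ and its complement. The later steps of \cite{HLSXXZ} rely on idempotents, minimal subsystems and a recursion of length $\omega$. Our proof rests on a convexity property, which $S$ is forced to have if it admits no large avoiding set.

\subsection{Singular cardinals}

The continuum may be singular. We treat singular cardinals under the following hypothesis.

\begin{defn}\label{def:B}
A singular cardinal $\kappa$ has \emph{property~\textup{(B)}} if, for all $n\in\N$, all cardinals $\theta<\kappa$ and all maps $j:[\kappa]^n\to\cf\kappa$, there is $B\subseteq\kappa$ of size $\theta$ such that $j([B]^n)$ is bounded in $\cf\kappa$.
\end{defn}

\begin{thm}\label{main2}
Let $\kappa$ be a singular cardinal of uncountable cofinality with property~\textup{(B)}. If $S$ is a sum-free subset of a rational vector space $G$ with $|G|=\kappa$, then $G$ contains an $S$-avoiding set of size $\kappa$.
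\end{thm}

\begin{cor}\label{cor:ccc}
Erd\H{o}s's question has a positive answer in every ccc forcing extension of a model of \textup{GCH}. In particular, this holds after any number of Cohen or random reals are added to such a model.
\end{cor}

\begin{rem}
These results stop short of a positive answer in \textup{ZFC} alone. The one case they leave open is that $\cc$ is singular and fails property~\textup{(B)}.
\end{rem}

Like the theorem of \cite{HLSXXZ}, Theorem~\ref{main1} tolerates neither a third color nor a third summand. By Propositions~\ref{prop:two} and~\ref{prop:three}, each of the following is consistent with the continuum hypothesis:
\begin{itemize}
\item the union of two sum-free sets of reals meets $A+A$ for every uncountable $A\subseteq\R$;
\item a single sum-free set of reals meets $A+A+A$ for every uncountable $A\subseteq\R$.
\end{itemize}

\subsection*{Organization of the paper}
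Section~\ref{sec2} contains the auxiliary facts about midpoints, graphs and partitions. Theorem~\ref{main1} is proved in Section~\ref{sec3}. Section~\ref{sec4} combines its main step with an averaging argument to prove Theorem~\ref{main2} and Corollary~\ref{cor:ccc}. The two counterexamples are in Section~\ref{sec5}.

\section{Preliminaries}\label{sec2}

We write $\N=\{1,2,\ldots\}$ and $\Q^+$ for the positive rationals. The set of $n$-element subsets of $X$ is $[X]^n$. A rational number is \emph{dyadic} if its denominator is a power of $2$. All spans are taken over $\Q$. Until the end of Section~\ref{sec4}, $G$ is a rational vector space and $S\subseteq G$ is sum-free. Note that a difference of two elements of $S$ never lies in $S$.

\subsection{Midpoints}

For $\sigma\in G$, put
\begin{equation}\label{eq:E}
 E_\sigma=\{u\in G\setminus S:\ u+\sigma\in S\text{ and }u-\sigma\in S\}.
\end{equation}

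\begin{lemma}\label{lem:E}
For every $\sigma\in G$, the set $E_\sigma$ is $S$-avoiding.
\end{lemma}

\begin{proof}
By definition $E_\sigma\cap S=\emptyset$. If $u,v\in E_\sigma$, then $u+v=(u+\sigma)+(v-\sigma)$ is a sum of two elements of $S$, so $u+v\notin S$.
\end{proof}

\subsection{Independent sets}

Graphs are undirected and have no loops. The next two facts are standard; the second is the argument used for singular cardinals in the Erd\H{o}s--Dushnik--Miller theorem \cite{DM}.

\begin{lemma}\label{lem:reg}
Let $\theta$ be an infinite regular cardinal. A graph with $\theta$ vertices, each of degree less than $\theta$, has an independent set of size $\theta$.
\end{lemma}

\begin{proof}
Let $I$ be a maximal independent set. Every vertex lies in $I$ or has a neighbor in $I$. By regularity this is impossible if $|I|<\theta$.
\end{proof}

\begin{lemma}\label{lem:sing}
Let $\kappa$ be singular and $\tau=\cf\kappa$. Consider a graph on a set $Y=\bigcup_{i<\tau}Y_i$ of size $\kappa$ in which all degrees are less than $\kappa$. Suppose there is $\theta_0<\kappa$ such that, for every $i$, each vertex of $Y_i$ has at most $\theta_0$ neighbors in $Y_i$. Then there is an independent set of size $\kappa$.
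\end{lemma}

\begin{proof}
Fix an increasing sequence of cardinals $(\kappa_\xi)_{\xi<\tau}$ with supremum $\kappa$. We choose independent sets $I_\xi$ recursively, so that $|I_\xi|\geq\kappa_\xi$ and so that the set $D_\xi$, consisting of $I_\xi$ and all its neighbors, has size less than $\kappa$.

At stage $\xi$, the set $D=\bigcup_{\eta<\xi}D_\eta$ has size less than $\kappa$, because $\xi<\cf\kappa$. Take a regular $\theta<\kappa$ larger than $\theta_0$, $\tau$ and $\kappa_\xi$, and take $\theta$ vertices outside $D$. Since $\theta$ is regular and exceeds $\tau$, there are $i,i'<\tau$ such that $\theta$ of these vertices lie in $Y_i$ and have degree at most $\kappa_{i'}$. By Lemma~\ref{lem:reg}, they include an independent set $I_\xi$ of size $\theta$. Then $|D_\xi|\leq\max(\theta,\kappa_{i'})<\kappa$.

The union of the sets $I_\xi$ is independent and has size $\kappa$.
\end{proof}

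\subsection{Partition theorems}

We use the two-color case of Schur's theorem \cite{Schur}: every $2$-coloring of $\{1,2,3,4,5\}$ has a monochromatic solution of $a+b=c$, possibly with $a=b$.

We also use the Erd\H{o}s--Rado theorem \cite{ER}. Put $\beth_0(\theta)=\theta$ and $\beth_{n+1}(\theta)=2^{\beth_n(\theta)}$. If $\theta$ is infinite and $|X|>\beth_{n-1}(\theta)$, then every map $[X]^n\to\theta$ is constant on $[B]^n$ for some $B\subseteq X$ of size $\theta^+$.

\begin{lemma}\label{lem:B}
In a ccc forcing extension of a model of \textup{GCH}, every singular cardinal of uncountable cofinality has property~\textup{(B)}.
\end{lemma}

\begin{proof}
Cardinals and cofinalities are the same in the two models. Let $\kappa$ be singular with $\tau=\cf\kappa>\omega$, and let $j:[\kappa]^n\to\tau$ belong to the extension. By the ccc, the ground model contains a function that assigns to each $T\in[\kappa]^n$ a countable subset of $\tau$ containing $j(T)$; see \cite[Chapter~VII]{Kunen}. Taking suprema gives a ground model map $j^*:[\kappa]^n\to\tau$ with $j\leq j^*$.

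It suffices to consider $\tau\leq\theta<\kappa$. In the ground model $\beth_{n-1}(\theta)<\kappa$, so $j^*$ is constant on $[B]^n$ for some $B$ of size $\theta$. Hence $j$ is bounded on $[B]^n$.
\end{proof}

\section{Proof of the theorem for regular cardinals}\label{sec3}

\noindent\textbf{A brief outline of the proof.}\enspace
We record, for a varying point $y$, which of its affine images $\lambda(y+f)$ belong to $S$. Suppose that no large avoiding set exists. Then this information obeys two rules. First, for fixed $\lambda$, the shifts $f$ that occur are closed under midpoints. Second, if neither $\lambda(y+f)$ nor its double can be placed in $S$, then its sum with some fixed $\lambda(x+f)$ can be, where $x$ shares the properties already required of $y$.

We show that the last possibility contradicts sum-freeness whenever a suitable multiple of $\lambda(y+f)$ is known to lie in $S$. This gives a vector $w$ satisfying the complementation identity
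\begin{equation}\label{eq:compl}
 1_S(2\mu w)=1-1_S(\mu w)\qquad(\mu=1,2,3,4,5),
\end{equation}
which is impossible by Schur's theorem.

\subsection{The affine encoding}

For $y\in G$, define $\mathbf s_y\in\{0,1\}^{\Q^+\times G}$ by
\[
 \mathbf s_y(\lambda,f)=1_S\bigl(\lambda(y+f)\bigr).
\]
A \emph{pattern} is a finite set $F\subseteq\Q^+\times G$. We say that $y$ \emph{realizes} $F$ if $\mathbf s_y=1$ on $F$, that is, if $\lambda(y+f)\in S$ for all $(\lambda,f)\in F$.

If $X\subseteq G$ has infinite size $\kappa$, then $F$ is realized by $\kappa$ elements of $X$ exactly when $p\text{-}\lim_y\mathbf s_y$ equals $1$ on $F$ for some ultrafilter $p$ on $X$ whose members all have size $\kappa$. Only finitely many coordinates of these limits will matter, so we work with patterns directly. The index $n$ in the next definition is needed only in Section~\ref{sec4}.

\begin{defn}\label{def:chain}
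An \emph{extension system} is a sequence $\A_0\supseteq\A_1\supseteq\cdots\supseteq\A_{13}$ of families of patterns with the following properties.
\begin{itemize}
\item[(A1)] The empty pattern belongs to $\A_{13}$, and every member of $\A_0$ is realized by some element of $G$.
\item[(A2)] If $F\in\A_n$ contains $(\lambda,f)$ and $(\lambda,g)$, then $F\cup\{(\lambda,\frac{f+g}2)\}\in\A_n$.
\item[(A3)] If $F\in\A_{n+1}$ and $(\lambda,f)\in\Q^+\times G$, then at least one of the following holds:
\begin{itemize}
\item[(i)] $F\cup\{(\lambda,f)\}\in\A_n$;
\item[(ii)] $F\cup\{(2\lambda,f)\}\in\A_n$;
\item[(iii)] $F\cup\{(\lambda,x+2f)\}\in\A_n$ for some $x\in G$ that realizes $F$.
\end{itemize}
\end{itemize}
\end{defn}

The three alternatives in (A3) correspond to an element, a double, and a sum of two distinct elements. In the language of \cite{HLSXXZ}, they correspond to $p$, $2p$ and $p+p$.

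\subsection{A key property of the encoding}

The following proposition is the main step in the proofs of both theorems.

\begin{prop}\label{prop:key}
For a sum-free set $S$, there is no extension system.
\end{prop}

Its proof uses three lemmas. In each of them, $(\A_n)$ is an extension system.

\begin{lemma}\label{lem:diff}
If $F\in\A_0$ contains $(\lambda,f)$ and $(\lambda,g)$, then $t\lambda(f-g)\notin S$ for every dyadic $t\in[0,1]$.
\end{lemma}

\begin{proof}
By repeated use of (A2), some member of $\A_0$ contains both $(\lambda,g)$ and $(\lambda,g+t(f-g))$. Let $y$ realize it. Then $\lambda(y+g)$ and $\lambda(y+g)+t\lambda(f-g)$ both belong to $S$, so their difference does not.
\end{proof}

The next lemma extends (A2) to pairs with different scalars.

\begin{lemma}\label{lem:mid}
Let $F\in\A_{n+1}$ contain $(\lambda,f)$ and $(\mu,g)$, where $\mu/\lambda$ is dyadic and at most $1$. Put $m=(f+g)/2$. Then $F\cup\{(\lambda,m)\}\in\A_n$ or $F\cup\{(2\lambda,m)\}\in\A_n$.
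\end{lemma}

\begin{proof}
Apply (A3) to $F$ and $(\lambda,m)$. We must exclude (iii). In that case there is $x$ realizing $F$ such that a member of $\A_0$ contains both $(\lambda,x+f+g)$ and $(\lambda,f)$. Lemma~\ref{lem:diff}, with $t=\mu/\lambda$, gives $\mu(x+g)\notin S$. But $x$ realizes $F$, and $(\mu,g)\in F$.
\end{proof}

\begin{lemma}\label{lem:cross}
Let $\mu,M\in\N$ with $3\mu\mid M$. If $F\in\A_7$ contains $(M,k)$ and $(\mu,k')$, then $M(k'-k)\notin S$.
\end{lemma}

\begin{proof}
Put $d=k'-k$. Choose $r\in\N$ with $2^r\mu\geq4M$, and apply (A3) to $F$ and $(2^r\mu,0)$. Whichever alternative holds, we obtain an extension of $F$ in $\A_6$ containing a pair $(\Lambda,z)$ with $\Lambda\in\{2^r\mu,2^{r+1}\mu\}$.

For each $\Lambda'\in\{\Lambda,2\Lambda\}$, the ratios $M/\Lambda'$ and $\mu/\Lambda'$ are dyadic and at most $1$. Apply Lemma~\ref{lem:mid} to $(\Lambda,z)$ and $(M,k)$, and then to $(\Lambda,z)$ and $(\mu,k')$. This gives an extension in $\A_4$ in which each of the two shifts
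\[
 \frac{z+k+\varepsilon d}{2}\qquad(\varepsilon=0,1)
\]
occurs with scalar $\Lambda$ or $2\Lambda$. Now apply Lemma~\ref{lem:mid} four more times, combining each of these two pairs with each of $(M,k)$ and $(\mu,k')$. We reach a pattern in $\A_0$ in which each of the shifts
\[
 \frac{z+k+\varepsilon d}{4}+\frac{k+\varepsilon'd}{2}
 =\frac{z+3k}{4}+\frac{\varepsilon+2\varepsilon'}{4}\,d
 \qquad(\varepsilon,\varepsilon'\in\{0,1\})
\]
occurs with one of the three scalars $\Lambda,2\Lambda,4\Lambda$.

Two of these four shifts occur with the same scalar $\Lambda'$. Their difference, taken in the appropriate order, is $id/4$ for some $i\in\{1,2,3\}$. Put
\[
 t=\frac{4M}{i\Lambda'}.
\]
Then $0<t\leq1$. Moreover, $t$ is dyadic, because $\Lambda'/\mu$ is a power of $2$ and $3\mu\mid M$. By Lemma~\ref{lem:diff}, the vector $t\Lambda'\cdot id/4=Md$ is not in $S$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:key}]
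Suppose that $(\A_n)$ is an extension system. Apply (A3) to the empty pattern and $(180,0)$. This gives $F_0\in\A_{12}$ containing a pair $(M,k)$ with $M\in\{180,360\}$. Note that $3\mu\mid M$ for $\mu=1,\ldots,5$.

We construct $F_0\subseteq F_1\subseteq\cdots\subseteq F_5$ so that, for $1\leq\mu\leq5$, the pattern $F_\mu$ belongs to $\A_{12-\mu}$ and contains $(\mu,k)$ or $(2\mu,k)$. Given $F_{\mu-1}$, apply (A3) to it and $(\mu,k)$. Suppose that (iii) holds, with witness $x$. Then a member of $\A_{12-\mu}\subseteq\A_7$ contains $(M,k)$ and $(\mu,x+2k)$. Lemma~\ref{lem:cross} gives $M(x+k)\notin S$, although $x$ realizes $F_{\mu-1}$. Hence (i) or (ii) holds, and this defines $F_\mu$.

Let $y$ realize $F_5$, and put $w=y+k$. For each $\mu\in\{1,\ldots,5\}$, at least one of $\mu w$ and $2\mu w$ is in $S$. Since $S$ is sum-free, exactly one is, so \eqref{eq:compl} holds. Color $\mu$ by the number $e\in\{1,2\}$ for which $e\mu w\in S$. By Schur's theorem, there are $a,b,a+b\in\{1,\ldots,5\}$ of the same color $e$. Then $eaw$, $ebw$ and their sum all belong to $S$, a contradiction.
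\end{proof}

\subsection{Completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main1}]
Suppose that the conclusion fails, so that
\begin{equation*}\tag{H}\label{hyp}
\text{no set $\lambda(Y+f)$ with $Y\subseteq X$, $|Y|=\kappa$, $\lambda\in\Q^+$, $f\in G$ is $S$-avoiding.}
\end{equation*}
For a pattern $F$, let $X_F$ be the set of elements of $X$ that realize $F$. Put
\[
 \A_0=\cdots=\A_{13}=\{F:\ |X_F|=\kappa\}.
\]
We show that this is an extension system. Property (A1) is clear.

For (A2), let $|X_F|=\kappa$ and $(\lambda,f),(\lambda,g)\in F$. Put $m=(f+g)/2$ and $\sigma=\lambda(f-g)/2$, and let $Y=\{y\in X_F:\lambda(y+m)\notin S\}$. Then $\lambda(Y+m)\subseteq E_\sigma$. By Lemma~\ref{lem:E} and \eqref{hyp}, we have $|Y|<\kappa$. Every element of $X_F\setminus Y$ realizes $F\cup\{(\lambda,m)\}$, which proves (A2).

For (A3), let $|X_F|=\kappa$, and suppose that all three alternatives fail for $(\lambda,f)$. Since (i) and (ii) fail, the set
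\[
 Y=\{y\in X_F:\ \lambda(y+f)\notin S,\ 2\lambda(y+f)\notin S\}
\]
has size $\kappa$. Join distinct $x,y\in Y$ by an edge if $\lambda(x+y+2f)\in S$. Every $x\in Y$ realizes $F$, and every neighbor of $x$ realizes $F\cup\{(\lambda,x+2f)\}$. Since (iii) fails, all degrees are less than $\kappa$. Lemma~\ref{lem:reg} gives an independent set $I$ of size $\kappa$. Then $\lambda(I+f)$ is $S$-avoiding, contrary to \eqref{hyp}.

We have constructed an extension system, which contradicts Proposition~\ref{prop:key}. The last assertion of the theorem is the case $X=G=\R$.
\end{proof}

\section{Proof of the theorem for singular cardinals}\label{sec4}

In this section $|G|=\kappa$, where $\kappa$ is singular, has property~(B), and has cofinality $\tau>\omega$. We assume that $G$ contains no $S$-avoiding set of size $\kappa$, and we seek a contradiction. By Lemma~\ref{lem:E},
\begin{equation}\label{eq:small}
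 |E_\sigma|<\kappa\qquad(\sigma\in G).
\end{equation}

\noindent\textbf{A brief outline of the proof.}\enspace
We again build an extension system. Property~(B) supplies large blocks whose directions $\sigma$ have exceptional sets $E_\sigma$ of uniformly bounded size. We translate each block away from all its exceptional sets. After that, the midpoint of two points of a block realizes every pattern that both points realize, provided that the block comes late enough.

\medskip
\noindent\textbf{Comparison with the regular case.}\enspace
Regularity was used only through Lemma~\ref{lem:reg}. That lemma fails at a singular cardinal, where a graph can be a disjoint union of $\tau$ smaller cliques. We must therefore control the edges inside the blocks. An edge $\{x,y\}$ means that $2\lambda(m+f)\in S$ for the midpoint $m$ of $x$ and $y$. So if there are many such edges, we pass to their midpoints and obtain alternative (ii) of (A3).

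\subsection{The blocks}

Fix an increasing sequence $(\kappa_i)_{i<\tau}$ of infinite cardinals with supremum $\kappa$. Write $G$ as an increasing union of subspaces $G_i$, $i<\tau$, each of size less than $\kappa$. Put $N=2^{13}$.

For $T\in[G]^N$, let $j(T)$ be the least $i<\tau$ such that $|E_\sigma|\leq\kappa_i$ for all $\sigma\in\spn T$. It exists by \eqref{eq:small}, because $\spn T$ is countable and $\tau$ is regular and uncountable. By property~(B), for each $i<\tau$ there is $B_i\subseteq G$ of size $\kappa_i$ such that $j$ is bounded on $[B_i]^N$.

Let $W_i$ be the subspace spanned by $G_i$, by $B_i$, and by all the sets $E_\sigma$ for which $\sigma$ lies in the span of at most $N$ elements of $B_i$. There are at most $\kappa_i$ such vectors $\sigma$, and the sizes of the corresponding sets $E_\sigma$ have a common bound less than $\kappa$. Hence $|W_i|<\kappa$. Choose $z_i\in G\setminus W_i$.

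For $0\leq r\leq13$, put
\[
 Z_i^r=\Bigl\{z_i+2^{-r}(b_1+\cdots+b_{2^r}):\ b_1,\ldots,b_{2^r}\in B_i\Bigr\},
 \qquad Z^r=\bigcup_{i<\tau}Z_i^r,
\]
where repetitions among $b_1,\ldots,b_{2^r}$ are allowed. Then $|Z_i^r|=\kappa_i$ and $|Z^r|=\kappa$. For $r\leq12$, the set $Z_i^{r+1}$ contains $Z_i^r$ and all midpoints of pairs from $Z_i^r$.

\begin{lemma}\label{lem:block}
Let $F\subseteq\Q^+\times G_i$ be a pattern, and let $r\leq12$. If $x,y\in Z_i^r$ both realize $F$, then so does $m=(x+y)/2$.
\end{lemma}

\begin{proof}
Fix $(\nu,g)\in F$, and put $u=\nu(m+g)$ and $\sigma=\nu(x-y)/2$. Then $u+\sigma\in S$ and $u-\sigma\in S$. The term $z_i$ cancels in $x-y$, so $\sigma$ lies in the span of at most $2^{r+1}\leq N$ elements of $B_i$. Thus $E_\sigma\subseteq W_i$. On the other hand, $u\in\nu z_i+W_i$, so $u\notin W_i$. Hence $u\notin E_\sigma$, and \eqref{eq:E} gives $u\in S$.
\end{proof}

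\subsection{The extension system and completion of the proof}

\begin{proof}[Proof of Theorem~\ref{main2}]
For $0\leq n\leq13$, let $\A_n$ consist of the patterns realized by $\kappa$ elements of $Z^{13-n}$. These families decrease with $n$, and (A1) is clear.

For (A2), let $F\in\A_n$ contain $(\lambda,f)$ and $(\lambda,g)$, and put $m=(f+g)/2$. If $y$ realizes $F$ but not $F\cup\{(\lambda,m)\}$, then $\lambda(y+m)\in E_{\lambda(f-g)/2}$. By \eqref{eq:small}, there are fewer than $\kappa$ such $y$. This proves (A2).

For (A3), let $F\in\A_{n+1}$ and $r=12-n$. Suppose that all three alternatives fail for $(\lambda,f)$. Choose $i_0<\tau$ with $F\subseteq\Q^+\times G_{i_0}$. Put $Y_i=\emptyset$ for $i<i_0$, and for $i\geq i_0$ put
\[
 Y_i=\{y\in Z_i^r:\ y\text{ realizes }F,\ \lambda(y+f)\notin S,\ 2\lambda(y+f)\notin S\}.
\]
The set $\bigcup_{i<i_0}Z_i^r$ has size less than $\kappa$. Since $Z^r\subseteq Z^{r+1}$ and (i) and (ii) fail, the union $Y=\bigcup_{i<\tau}Y_i$ has size $\kappa$. Join distinct $x,y\in Y$ if $\lambda(x+y+2f)\in S$. Every neighbor of $x$ realizes $F\cup\{(\lambda,x+2f)\}$, so the failure of (iii) shows that all degrees are less than $\kappa$.

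Let $\theta_0$ be the number of elements of $Z^{r+1}$ that realize $F\cup\{(2\lambda,f)\}$. Since (ii) fails, $\theta_0<\kappa$. Suppose that $x,y\in Y_i$ are adjacent. Their midpoint $m$ lies in $Z^{r+1}$ and realizes $F$ by Lemma~\ref{lem:block}. Moreover,
\[
 2\lambda(m+f)=\lambda(x+y+2f)\in S.
\]
Thus $m$ is one of those $\theta_0$ elements. For fixed $x$, the midpoint determines $y$. Hence $x$ has at most $\theta_0$ neighbors in $Y_i$.

Lemma~\ref{lem:sing} now gives an independent set $I\subseteq Y$ of size $\kappa$. The set $\lambda(I+f)$ is $S$-avoiding, contrary to our assumption. Therefore (A3) holds. So $(\A_n)$ is an extension system, which contradicts Proposition~\ref{prop:key}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ccc}]
If $\cc$ is regular, apply Theorem~\ref{main1}. If $\cc$ is singular, then $\cf\cc>\omega$ by K\"onig's theorem, and $\cc$ has property~(B) by Lemma~\ref{lem:B}. Apply Theorem~\ref{main2} with $G=\R$.
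\end{proof}

\section{Counterexamples}\label{sec5}

Both examples use the standard method of forcing with finite approximations; see \cite[Chapters~II and~VII]{Kunen}. We start from a model of CH. Let $G$ be the rational vector space with basis $(e_\alpha)_{\alpha<\omega_1}$, and for $D\subseteq\omega_1$ put $G_D=\spn\{e_\alpha:\alpha\in D\}$. A ccc forcing of size $\aleph_1$ preserves cardinals and CH, so $G\cong\R$ in the resulting extension. It is therefore enough to construct the examples in $G$.

An \emph{approximation} is a pair $(D,P)$, where $D\subseteq\omega_1$ is finite and $P\subseteq G_D$ is a finite sum-free set with $P=-P$. For such a symmetric set, sum-freeness means that $a+b+c=0$ has no solution in $P$. We say that $(D',P')$ \emph{extends} $(D,P)$ if $D'\supseteq D$ and $P'\cap G_D=P$.

Approximations $(D_1,P_1),\ldots,(D_h,P_h)$ are \emph{aligned} if the following hold. First, $D_l=R\cup C_l$ with $R<C_1<\cdots<C_h$. Second, the increasing bijection $D_l\to D_{l'}$ exists for all $l,l'$, and the linear map it induces carries $P_l$ onto $P_{l'}$. Vectors $x_l\in G_{D_l}$ \emph{correspond} if these maps carry them to one another.

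\begin{lemma}\label{lem:amalg}
Let $(D_l,P_l)$, $1\leq l\leq h$, be aligned, where $h\geq2$. Put $D=\bigcup_lD_l$ and $P=\bigcup_lP_l$. Then $(D,P)$ is an approximation extending each $(D_l,P_l)$.

Let $x_l\in G_{D_l}\setminus G_R$ correspond, and put $v=x_1+\cdots+x_h$. Then $(D,P\cup\{v,-v\})$ is also an approximation extending each $(D_l,P_l)$, unless $h=2$ and $x_2+\sigma,\,x_2-\sigma\in P_2$ for some $\sigma\in G_R$.
\end{lemma}

\begin{proof}
The sets $P_l$ agree on $G_R$, and $v$ lies in no $G_{D_l}$. So only sum-freeness has to be checked.

Suppose that $a+b+c=0$ in $P$. Each term has a nonzero component in at most one of the spaces $G_{C_l}$, and such a component must be canceled by another term. With only three terms, at most one index $l$ can occur. Thus all three terms lie in a single $P_l$, which is impossible.

Now suppose that $a+b+c=0$ in $P\cup\{v,-v\}$. Since $0,\pm2v\notin P\cup\{v,-v\}$, exactly one term is $\pm v$. So $v$ is a sum of two elements of $P$. As $v$ has a nonzero component in every $G_{C_l}$, we get $h=2$, and the two summands are $x_1+\sigma\in P_1$ and $x_2-\sigma\in P_2$ for some $\sigma\in G_R$. By alignment, $x_2+\sigma\in P_2$ as well.
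\end{proof}

The conditions below consist of one or two approximations with the same domain $D$. Conditions are called aligned if their approximations are aligned. By the $\Delta$-system lemma on $\omega_1$, any sequence of $\aleph_1$ conditions has, for each $h$, an aligned subsequence of length $h$.

We need the following refinement. Suppose that the forcing is ccc and that a condition $p$ forces $\dot A\subseteq G$ to be uncountable. For each $\xi<\omega_1$, choose an extension $p_\xi$ of $p$, with domain $D_\xi$, and a vector $x_\xi\in G_{D_\xi}\setminus G_\xi$ such that $p_\xi$ forces $x_\xi\in\dot A$. Apply the $\Delta$-system lemma, with root $R$, and keep only those $\xi$ with $R\subseteq\xi$. There are only countably many isomorphism types of pairs $(p_\xi,x_\xi)$. Therefore:
\begin{itemize}
\item[$(*)$] for each $h$, there are $h$ aligned extensions of $p$ that force corresponding vectors, lying outside $G_R$, into $\dot A$.
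\end{itemize}

\subsection{The obstruction for two sum-free sets}

\begin{prop}\label{prop:two}
It is consistent with \textup{CH} that there are sum-free sets $S,S'\subseteq\R$ such that every uncountable $A\subseteq\R$ contains distinct $x,y$ with $x+y\in S\cup S'$.
\end{prop}

\begin{proof}
The \emph{leading term} of a nonzero vector is its nonzero term $qe_\alpha$ with $\alpha$ largest. A condition is a triple $(D,P,P')$ such that $(D,P)$ and $(D,P')$ are approximations and
\begin{itemize}
\item[(R)] there are no $a,b\in P$ and $a',b'\in P'$, all with the same leading term, such that $a+b=a'+b'$.
\end{itemize}
Conditions are ordered by extension in both coordinates.

Let $(D_1,P_1,P_1')$ and $(D_2,P_2,P_2')$ be aligned. In their union, vectors with a common leading term all belong to one of the two conditions. So the union satisfies (R), and it is a common extension by Lemma~\ref{lem:amalg}. Hence the forcing is ccc.

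Let $x_1,x_2\notin G_R$ correspond, and put $v=x_1+x_2$. For $\sigma\in G_R$, the vectors $x_2\pm\sigma$ have the same leading term as $x_2$. By (R), we cannot have both $x_2\pm\sigma\in P_2$ and $x_2\pm\sigma'\in P_2'$ with $\sigma,\sigma'\in G_R$. Lemma~\ref{lem:amalg} therefore allows us to add $\pm v$ to at least one of $P_1\cup P_2$ and $P_1'\cup P_2'$. Add them to exactly one.

Property (R) is preserved. Indeed, a new violation would involve $v$ or $-v$. It could not involve both, since their leading terms differ, and the new vector could occur on only one side of the equation. All the other vectors in the equation would have leading index in $C_2$, so they would lie in $G_{D_2}$. Then exactly one side would have a nonzero component in $G_{C_1}$, which is impossible.

Let $S$ and $S'$ be the unions of the sets $P$ and $P'$ over a generic filter. They are sum-free. By $(*)$ and the preceding two paragraphs, every condition forcing $\dot A$ to be uncountable has an extension forcing that a sum of two distinct elements of $\dot A$ lies in $S\cup S'$.
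\end{proof}

\subsection{The three-fold version of Erd\H{o}s's question}

\begin{prop}\label{prop:three}
It is consistent with \textup{CH} that there is a sum-free set $S\subseteq\R$ such that every uncountable $A\subseteq\R$ contains distinct $x,y,z$ with $x+y+z\in S$.
\end{prop}

\begin{proof}
Force with all approximations, ordered by extension. This forcing is ccc by Lemma~\ref{lem:amalg}. The union $S$ of the sets $P$ over a generic filter is sum-free.

Suppose that $p$ forces $\dot A$ to be uncountable. Use $(*)$ with $h=3$, and let $x_1,x_2,x_3$ be the corresponding vectors. By Lemma~\ref{lem:amalg}, the three aligned conditions have a common extension containing $x_1+x_2+x_3$. This extension forces that $x_1,x_2,x_3$ are distinct elements of $\dot A$ whose sum lies in $S$.
\end{proof}

\end{document}
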